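\documentclass[oneside,12pt,reqno]{amsart}

\usepackage[margin=.95in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{mainremarks}{Remarks}
\newtheorem*{mainexample}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\zp}{\Z_{(p)}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\ff}{\widetilde\omega}
\renewcommand{\pmod}[1]{\;(\mathrm{mod}\,#1)}

\title{Optimal weights for Eisenstein series modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

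\begin{abstract}
Let $p\ge5$ be prime. It is known that, up to a power of $E_{p-1}$, every $p$-integral Eisenstein series $G_k$ of weight at least $4$ on $\SL_2(\Z)$ is congruent modulo $p^m$ to a modular form of weight at most $mp$ when $m\ge 2$. We find the best possible bound for every $p$ and every $m$. It equals $mp-\lfloor (m-1)/p\rfloor-\delta$, where $\delta$ is an explicit integer between $-1$ and $9$. We also give a bound for each class of weights modulo $p-1$, and we characterize the $G_k$ which attain it. There are similar results for $E_k$ when $(p-1)\mid k$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For even $k\ge2$ we consider the Eisenstein series
\[
 G_k:=-\frac{B_k}{2k}\,E_k:=-\frac{B_k}{2k}+\sum_{n=1}^\infty\sigma_{k-1}(n)\,q^n,
\]
where $B_k$ is the $k$th Bernoulli number. Fix a prime $p\ge5$. The series $G_k$ is $p$-integral exactly when $(p-1)\nmid k$, and its reduction modulo $p$ then depends only on $k$ modulo $p-1$. Moreover $E_{p-1}\equiv1\pmod p$ (see \cite{Serre,SwD}). So modulo $p$, each such $G_k$ is a power of $E_{p-1}$ times a modular form of weight at most $p+1$.

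Ahlgren, Hanson, Raum and Richter \cite[Thm.~1.1]{AHRR} found an analogue modulo $p^2$. For even $k_0$ with $2\le k_0\le p-3$ and for $n\ge0$, they showed that there is a $p$-integral modular form $f$ of weight $k_0+(p-1)\le 2p-4$ with
\begin{equation}\label{eq:AHRR}
 G_{k_0+(n+1)(p-1)}\equiv E_{p-1}^n\,f\pmod{p^2}.
\end{equation}
Such results are conveniently stated in terms of the \emph{factor filtration} $\ff_{p^m}(g)$ of Ahlgren, Raum and Richter \cite{ARR}. This is the least weight of a $p$-integral modular form $f$ such that $g\equiv E_{p-1}^nf\pmod{p^m}$ for some $n\ge0$. For $m\ge2$, Ahlgren, Castillo and Williams \cite[Cor.~1.3]{ACW} proved that
\begin{equation}\label{eq:ACW}
 \ff_{p^m}(G_k)\le mp\qquad\text{if $k\ge4$ and $(p-1)\nmid k$}.
\end{equation}
(Their bound is the largest integer $\le mp$ which is congruent to $k$ modulo $p-1$. This is equivalent to \eqref{eq:ACW} by Lemma~\ref{lem:filt} below.) They checked by computer that their bound is attained in some examples.

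In this paper we determine the optimal bound for every prime power. Throughout we write
\begin{equation}\label{eq:bh}
 m-1=pb+h,\qquad b\ge0,\quad 0\le h\le p-1.
\end{equation}
We define
\[
 \delta(p,h):=\begin{cases}
 -1&\text{if $h=0$},\\
 4&\text{if $h=1$},\\
 1&\text{if $2\le h\le p-3$ and $h$ is even},\\
 0&\text{if $2\le h\le p-3$ and $h$ is odd},\\
 2&\text{if $h=p-2$},\\
 3&\text{if $h=p-1$},
 \end{cases}
\]
except in the following eight cases:
\[
 \begin{array}{c|cccccccc}
 (p,h)&(5,2)&(5,4)&(7,1)&(7,4)&(7,6)&(11,8)&(11,10)&(691,12)\\ \hline
 \delta(p,h)&9&7&6&3&5&3&5&3
 \end{array}
\]

\begin{theorem}\label{thm:main}
Let $p\ge5$ be prime and let $m\ge1$. Then
\[
 \max\big\{\ff_{p^m}(G_k)\,:\,k\ge4\text{ even},\ (p-1)\nmid k\big\}=mp-b-\delta(p,h).
\]
\end{theorem}

\begin{mainremarks}
\begin{enumerate}
\item The proof shows that the maximum is attained at $k=mp-b-\delta(p,h)$.
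\item For $m=2$ the maximum is $2p-4$, except that it is $8$ when $p=7$. For large $m$ the bound \eqref{eq:ACW} exceeds the maximum by about $m/p$.
\item The exception at $p=691$ is caused by Ramanujan's congruence $G_{12}\equiv\Delta\pmod{691}$, where $\Delta$ is the normalized cusp form of weight $12$.
\end{enumerate}
\end{mainremarks}

Theorem~\ref{thm:main} follows from a result on individual weights, for which we need more notation. Let $R=\bigoplus_kR_k=\zp[E_4,E_6]$ be the graded ring of modular forms on $\SL_2(\Z)$ with $p$-integral rational coefficients. Put
\[
 L(m):=mp-\Big\lfloor\frac{m-2}p\Big\rfloor,
\]
let $w=w(k,m)$ be the largest integer $\le L(m)$ which is congruent to $k$ modulo $p-1$, and define $a$ by
\begin{equation}\label{eq:wa}
 w=mp-b-a=(p^2-1)b+p(h+1)-a.
\end{equation}
Thus $a\equiv h+1-k\pmod{p-1}$. We have $0\le a\le p-2$ if $h\ge1$, and $-1\le a\le p-3$ if $h=0$.

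Let $\theta=q\frac{d}{dq}$. The derivatives $\theta^sG_\kappa$ are polynomials in $E_2$, $E_4$ and $E_6$, and setting $E_2=0$ in such a polynomial gives a modular form. For $a,h\ge0$ with $a+h$ odd we define
\[
 \Phi_{a,h}:=\theta^{\min(a,h)}G_{|a-h|+1}\Big|_{E_2=0},
\]
which has weight $a+h+1$. We also set $\Phi_{-1,0}:=1$. If $(p-1)\nmid k$, then the pair $(a,h)$ in \eqref{eq:wa} has $|a-h|\le p-4$, so $\Phi_{a,h}\in R$.

\begin{theorem}\label{thm:Gk}
Let $p\ge5$ be prime, let $m\ge1$, and let $k\ge4$ be even with $(p-1)\nmid k$. Then
\[
 \ff_{p^m}(G_k)\le w.
\]
Equality holds if and only if $k=w+n(p-1)$ with $n\ge0$, and
\[
 p\nmid\binom{n+m-1}{n}\qquad\text{and}\qquad\Phi_{a,h}\notin(p,E_{p-1})R.
\]
\end{theorem}

\begin{mainexample}
Take $m=2$ and $4\le k_0\le p-3$. Then $h=1$ and $a=p+1-k_0$. By Theorem~\ref{thm:Gk} and Lemma~\ref{lem:nonzero}(3), the weight of $f$ in \eqref{eq:AHRR} is minimal if and only if $p\nmid n+1$ and $(p,k_0)$ is not one of $(7,4)$, $(11,4)$, $(691,680)$. In particular, for each $n\ge0$ there is a form $f$ of weight $680$ with
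\[
 G_{680+690n}\equiv E_{690}^n\,f\pmod{691^2}.
\]
For $k_0=2$ we have $w=2p$ and $\Phi_{0,1}=0$, and we recover \eqref{eq:AHRR} in this case too.

Next take $p=7$, $m=8$ and $k=2026$. Then $w=52$, $n=329$ and $\Phi_{a,h}=\Phi_{3,0}=G_4$. Since $7\nmid\binom{336}{7}$, we obtain $\ff_{7^8}(G_{2026})=52$. This value was found by computer in \cite{ACW}.
\end{mainexample}

When $(p-1)\mid k$ the natural series to consider is $E_k$. For $m\le p-1$ it is shown in \cite[Cor.~1.4]{ACW} that $\ff_{p^m}(E_k)\le(m-1)(p-1)$. For general $m$, an overconvergence theorem of Kiming and Rustom \cite[Thm.~C]{KR} implies that
\begin{equation}\label{eq:KR}
 \ff_{p^m}(E_k)\le(p-1)\big(m+\lfloor m/p\rfloor\big).
\end{equation}
The next result lowers \eqref{eq:KR} whenever $p\nmid m$, and it decides when \eqref{eq:KR} is an equality if $p\mid m$.

\begin{theorem}\label{thm:Ek}
Let $p\ge5$ be prime, let $m\ge1$, and let $k$ be a positive multiple of $p-1$. Then
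\[
 \ff_{p^m}(E_k)\le w^*:=\begin{cases}
 (p^2-1)b&\text{if $h=0$ or $h=1$},\\
 (p^2-1)b+(p-1)h&\text{if $2\le h\le p-2$},\\
 (p^2-1)(b+1)&\text{if $h=p-1$}.
 \end{cases}
\]
Suppose that $k=w^*+n(p-1)$ with $n\ge0$.
\begin{enumerate}
\item If $2\le h\le p-2$, then equality holds if and only if $p\nmid k\binom{n+m-2}{n}$ and $\Phi_{h,h-1}\notin(p,E_{p-1})R$.
\item If $h=p-1$, then equality holds if and only if $\frac km\binom{n+m-1}{n}\notin\zp$.
\end{enumerate}
\end{theorem}

For a given prime, only finitely many forms $\Phi_{a,h}$ occur in these theorems, and their weights are at most $2p-2$. We do not have a classification, valid for all $p$, of those which lie in $(p,E_{p-1})R$. So for a prescribed class of weights, our information on sharpness is less complete than Theorem~\ref{thm:main}. We prove the following.

\begin{corollary}\label{cor:classes}
Let $p\ge5$ be prime and let $m\ge1$.
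\begin{enumerate}
\item Every nonzero even class modulo $p-1$ contains a weight $k$ with $\ff_{p^m}(G_k)\ge w-3(p-1)$. It contains a weight with $\ff_{p^m}(G_k)=w$ if $a+h\le p-4$, $(a,h)\ne(0,1)$, and $p$ does not divide the numerator of $B_{|a-h|+1}$.
\item If $h\le(p-3)/2$ or $h=p-1$, then $\ff_{p^m}(E_k)=w^*$ for some multiple $k$ of $p-1$.
\end{enumerate}
\end{corollary}

The proof of \eqref{eq:AHRR} uses relations among products of Eisenstein series, and the proof of \eqref{eq:ACW} uses congruences for Bernoulli numbers. We work instead with the formal group of the Weierstrass curve over $R$, following the approach of Katz \cite{Katz75} to Bernoulli--Hurwitz numbers. Lagrange inversion gives an exact formula for $G_k$ in which the powers of $p$ and of $E_{p-1}$ are visible. This device is familiar from the theory of universal Bernoulli numbers \cite{Clarke,Onishi}. The ratio $(p^2-1)/p$ between weight and valuation already appears in Katz's work on supersingular curves \cite{Katz81} and in \eqref{eq:KR}.

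In Section~\ref{sec:proofs} we show that a single term of the formula decides whether our bound is attained, and we evaluate this term on supersingular curves with the Cartier operator. This proves Theorems~\ref{thm:Gk} and~\ref{thm:Ek}. In Section~\ref{sec:mainproof} we study the forms $\Phi_{a,h}$ and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:classes}.

\section{Background}\label{sec:background}

From now on we write $A:=E_{p-1}$, and ideals are ideals of $R$. We denote the $p$-adic valuation by $v_p$ and set $\pi_e:=(p^e-1)/(p-1)$. Legendre's formula gives
\begin{equation}\label{eq:legendre}
 v_p(N!)=\lfloor N/p\rfloor+v_p\big(\lfloor N/p\rfloor!\big),\qquad v_p\big((p^eu)!/u!\big)=\pi_eu.
\end{equation}
By the Clausen--von Staudt theorem we have
\begin{equation}\label{eq:staudt}
 v_p(k/B_k)=v_p(k)+1\qquad\text{if $(p-1)\mid k$}.
\end{equation}

\subsection{Modular forms modulo powers of \texorpdfstring{$p$}{p}}
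Let $\partial$ be the derivation of $R$ given on $R_k$ by $\partial f=12\theta f-kE_2f$. We have $\partial E_4=-4E_6$, $\partial E_6=-6E_4^2$ and $12\theta E_2=E_2^2-E_4$. In $R/p=\F_p[E_4,E_6]$ the polynomial $A$ is squarefree and coprime to $\partial A$ \cite[\S3]{SwD}.

\begin{lemma}\label{lem:filt}
\begin{enumerate}
\item Let $f\in R_k$ with $f\not\equiv0\pmod p$. Then $\ff_{p^m}(f)=k-n(p-1)$, where $n$ is the largest integer with $f\in(p^m,A^n)$.
\item For $g\in R$ we have $p^{m-1}A^ng\in(p^m,A^{n+1})$ if and only if $g\in(p,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f\equiv A^ig\pmod{p^m}$ as $q$-series, where $g$ has weight at most $k$. The weights of the two sides are congruent modulo $p^{m-1}(p-1)$ by \cite[Thm.~1]{Serre}, and $A^{p^{m-1}}\equiv1\pmod{p^m}$. After increasing $i$ by a multiple of $p^{m-1}$, we therefore have a congruence $A^uf\equiv A^ig$ between forms of equal weight, with $0\le u\le i$. This is an equality in $R/p^m$, where $A$ is not a zero divisor. So $f=A^{i-u}g$ in $R/p^m$, and (1) follows. Part (2) holds because $R$ is a unique factorization domain in which $p$ and $A$ are coprime.
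\end{proof}

We also need Zagier's two expansions of the Kronecker function \cite[\S3]{Zagier91}. With the convention that $G_k=0$ for odd $k$, they give the identity
\[
 \Big(\frac1X+\frac1Y\Big)\exp\Big(-2\sum_{i,r\ge1}G_{i+r}\frac{X^iY^r}{i!\,r!}\Big)
 =\frac1X+\frac1Y-2\sum_{a,h\ge0}\theta^{\min(a,h)}G_{|a-h|+1}\frac{X^hY^a}{h!\,a!}.
\]
Multiplying by $Y$ and setting $E_2=0$, we obtain
\begin{equation}\label{eq:kronecker}
 \Big(1+\frac YX\Big)\exp\Big(-2\sum_{\substack{i,r\ge1\\ i+r\ge4}}G_{i+r}\frac{X^iY^r}{i!\,r!}\Big)
 =1+\frac YX-2\sum_{\substack{a,h\ge0\\ a+h\text{ odd}}}\Phi_{a,h}\frac{X^hY^{a+1}}{h!\,a!}.
\end{equation}

\subsection{The formal group}
Consider the Weierstrass curve over $R$ with its invariant differential:
\begin{equation}\label{eq:curve}
 y^2=x^3-\frac{E_4}{48}\,x+\frac{E_6}{864},\qquad\omega=\frac{dx}{2y}.
\end{equation}
Its formal group is defined over $R$ in the parameter $t_0=-x/y$, and $x$ and $\omega/dt_0$ lie in $R(\!(t_0)\!)$ \cite[Ch.~IV]{Silverman}. All of these series are homogeneous if $t_0$ is given weight $-1$. As a function of the logarithm $z=\int\omega$, the coordinate $x$ is the Weierstrass function
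\begin{equation}\label{eq:wp}
 x=\frac1{z^2}+2\sum_{k\ge4}G_k\frac{z^{k-2}}{(k-2)!}.
\end{equation}

The Hasse invariant of \eqref{eq:curve} is the coefficient of $t_0^{p-1}dt_0$ in $\omega$ modulo $p$, and it equals $A$ modulo $p$ \cite[\S2]{Katz73}. By a \emph{supersingular point} we mean a homomorphism $R\to\Fb$ under which $A$ vanishes and $\Delta$ does not. At such a point \eqref{eq:curve} becomes a supersingular elliptic curve. Modulo $p$ the form $A$ is squarefree and coprime to $\Delta$. So a modular form in $R$ lies in $(p,A)$ if and only if it vanishes at every supersingular point.

\begin{lemma}\label{lem:param}
There is a homogeneous parameter $t\in t_0+t_0^2R[\![t_0]\!]$ such that
\begin{equation}\label{eq:log}
 z=t+\frac Ap\,t^p+\sum_{e\ge2}\frac{A^{\pi_e}+pW_e}{p^e}\,t^{p^e},\qquad W_e\in R_{p^e-1}.
\end{equation}
The form $W_2$ does not vanish at any supersingular point.
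\end{lemma}

\begin{proof}
The coefficient of $t_0^p$ in $z$ is $A/p+g$ with $g\in R_{p-1}$. In the parameter $t_0+gt_0^p$ the corresponding coefficient is $A/p$. Now delete from the logarithm all terms whose degree is not a power of $p$. By Cartier's theorem \cite[A2.1.18]{Ravenel}, the result is the logarithm of a $p$-typical formal group law which is strictly isomorphic over $R$ to the given one. This gives a parameter $t$ with $z=\sum_{e\ge0}\ell_et^{p^e}$, $\ell_0=1$ and $\ell_1=A/p$.

Hazewinkel's relations \cite[\S A2.2]{Ravenel} state that $p\ell_e=\sum_{0\le i<e}\ell_iu_{e-i}^{p^i}$ with $u_1,u_2,\ldots\in R$. Hence $u_1=A$, $p^2\ell_2=A^{p+1}+pu_2$, and by induction $p^e\ell_e\in A^{\pi_e}+pR$. Over a field of characteristic $p$, the height of the formal group is the least $i$ with $u_i\ne0$. At a supersingular point the height is $2$, so $W_2=u_2$ is nonzero there.
\end{proof}

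We fix this parameter and define $C_j\in R_j$ by
\[
 x\,\omega=\sum_{j\ge0}C_j\,t^{j-2}\,dt.
\]
Then $C_0=1$, while $C_j=0$ if $j=2$ or $j$ is odd.

Recall that the Cartier operator $\Car$ acts on the rational differentials of a curve over an algebraically closed field of characteristic $p$. In any local parameter it is given by $\Car(\sum c_it^{i-1}dt)=\sum c_{pi}^{1/p}t^{i-1}dt$. In particular it preserves regularity at each point.

\begin{lemma}\label{lem:cartier}
For $l\ge2$ we have $C_{pl+1}\in(p,A^p)$.
\end{lemma}

\begin{proof}
Consider \eqref{eq:curve} over an algebraic closure of the fraction field of $R/p$. The differential $\Car(x\omega)=\sum_{l\ge1}C_{pl+1}^{1/p}t^{l-1}dt$ is regular everywhere. It is therefore equal to $C_{p+1}^{1/p}\omega$, and $\omega=\sum_{e\ge0}A^{\pi_e}t^{p^e-1}dt$ by \eqref{eq:log}. So modulo $p$ we have $C_{pl+1}=C_{p+1}A^{p\pi_e}$ if $l=p^e$, and $C_{pl+1}=0$ otherwise.
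\end{proof}

\section{Proof of Theorems~\ref{thm:Gk} and~\ref{thm:Ek}}\label{sec:proofs}

Let $k\ge4$ be even. By \eqref{eq:wp}, the form $2G_k/(k-2)!$ is the residue of $z^{1-k}x\omega$. We compute this residue in the parameter $t$, expanding $(z/t)^{1-k}$ by means of \eqref{eq:log} and the multinomial theorem. This gives the formula
\begin{equation}\label{eq:key}
 2G_k=\sum(-1)^d\,(k+d-2)!\;C_j\prod_{e\ge1}\frac1{\alpha_e!}\Big(\frac{A^{\pi_e}}{p^e}\Big)^{\alpha_e}\prod_{e\ge2}\frac1{\beta_e!}\Big(\frac{W_e}{p^{e-1}}\Big)^{\beta_e}.
\end{equation}
The sum is over all non-negative integers $j$, $\alpha_e$, $\beta_e$ (with $\beta_1=0$) which satisfy
\[
 k=j+\sum_e(p^e-1)(\alpha_e+\beta_e),
\]
and $d:=\sum_e(\alpha_e+\beta_e)$. Note that
\begin{equation}\label{eq:kd}
 k+d=j+\sum_e(p^e\alpha_e+p^e\beta_e).
\end{equation}
We record two consequences of \eqref{eq:key}. First, we have
\begin{equation}\label{eq:GC}
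 2G_k\equiv(k-2)!\,C_k\pmod{A\,R[1/p]}\qquad\text{if $4\le k<p^2-1$}.
\end{equation}
Second, since $G_{p-1}$ is a rational multiple of $A$, it follows that
\begin{equation}\label{eq:Cpm1}
 C_{p-1}\in AR.
\end{equation}

Let $S_k$ be the sum of the terms in \eqref{eq:key} with $j>0$. Since $j\equiv k\pmod{p-1}$, we have $S_k=2G_k$ if $(p-1)\nmid k$. In the next two subsections we isolate the leading term of $S_k$ and evaluate it. We then prove the two theorems.

\subsection{The leading term}

\begin{proposition}\label{prop:leading}
Let $k\ge4$ be even, let $m\ge1$, and let $b$, $h$, $w$, $a$ be as in \eqref{eq:bh} and \eqref{eq:wa}. Then $S_k\in R_k$. If $k=w+n(p-1)$ with $n\ge0$, then there is a unit $\lambda\in\zp^\times$ such that
\[
 S_k\equiv\lambda\,p^{m-1}\binom{n+m-1}{n}\,C_{p(h+1)-a}\,W_2^b\,A^n\pmod{(p^m,A^{n+1})}.
\]
\end{proposition}

\begin{proof}
Only terms with even $j\ge4$ occur in $S_k$. By \eqref{eq:kd}, the integer $(k+d-2)!$ is divisible by $(j-2)!\prod_e(p^e\alpha_e)!\,(p^e\beta_e)!$. So by \eqref{eq:legendre} each term is a $\zp$-multiple of
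\begin{equation}\label{eq:term}
 (j-2)!\,C_j\prod_{e\ge1}\big(p^{\pi_e-e}A^{\pi_e}\big)^{\alpha_e}\prod_{e\ge2}\big(p^{\pi_e-e+1}W_e\big)^{\beta_e}.
\end{equation}
In particular $S_k\in R_k$.

Put $I:=(p^m,A^{n+1})$. For $u\ge0$ the definition of $L$ gives
\begin{equation}\label{eq:L}
 L(m+u)-L(m)\ge pu-\lceil u/p\rceil\ge(p-1)u,\qquad L(m+p)-L(m)=p^2-1.
\end{equation}
We define the \emph{slack} of an expression $p^vA^ug$ with $g\in R_\rho$ to be $L(v+1)-\rho$. An expression of total weight $k$ and slack at least $p-1$ lies in $I$. Indeed, either $v\ge m$, or else $\rho\le L(m)-(p-1)<w$ and hence $u>n$.

We first consider the two products in \eqref{eq:term}. Multiplication by $A$ or by $p^pW_2$ does not change the slack. If $e\ge2$, then multiplication by $p^{\pi_e-e}A^{\pi_e}$ increases it by at least $p-1$. If $e\ge3$ and $u=\pi_e-e+1$, then $\lceil u/p\rceil\le\pi_{e-1}$. So multiplication by $p^uW_e$ increases the slack by at least
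\[
 pu-\pi_{e-1}-(p^e-1)=p^{e-1}-p(e-1)\ge p-1.
\]

Next we consider the factor $(j-2)!\,C_j$. Put $h':=\lfloor(j-2)/p\rfloor$, so that $ph'+2\le j\le p(h'+1)+1$. There are three cases.

(i) Suppose that $h'\ge p$, and put $\nu:=\lfloor h'/p\rfloor\ge1$. Then $v_p((j-2)!)\ge h'+\nu$. Since $L(h'+2)=p(h'+2)-\nu$, we have
\[
 L(h'+\nu+1)\ge p(h'+2)-\nu+(p-1)(\nu-1)\ge p(h'+1)+p-1.
\]
So the slack is at least $p-1$ if $j\le p(h'+1)$. If $j=p(h'+1)+1$, then it is at least $p-2$. In this case Lemma~\ref{lem:cartier} gives $C_j=pg+A^pg'$, and both resulting expressions have slack at least $p-1$.

(ii) Suppose that $1\le h'\le p-1$ and $j=p(h'+1)+1$. Then $v_p((j-2)!)=h'$, and Lemma~\ref{lem:cartier} gives $p^{h'}C_j=p^{h'+1}g+p^{h'}A^pg'$. The two summands have slack $p-1$ and $p(p-1)-1$.

(iii) In the remaining case we have $h'\le p-1$, $v_p((j-2)!)=h'$, and
\begin{equation}\label{eq:window}
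 L(h'+1)-(p-1)<j\le L(h'+1).
\end{equation}
So the slack is non-negative.

It follows that a term lies in $I$ unless it belongs to case (iii) and all of the $\alpha_e$, $\beta_e$ other than $\alpha_1$ and $\beta_2$ are zero. Such a term has the form $p^vA^{\alpha_1}g$, where $v=h'+p\beta_2$ and $g\in R$ has weight at most $L(v+1)$. It lies in $I$ if $v\ge m$. It also lies in $I$ if $v\le m-2$, since $L(m-1)\le L(m)-(p-1)<w$. This leaves $h'=h$ and $\beta_2=b$. Then \eqref{eq:window} and the congruence $j\equiv k\pmod{p-1}$ force $j=p(h+1)-a$ and $\alpha_1=n$.

The coefficient of $C_jW_2^bA^n$ in this one remaining term is
\[
 \pm\frac{N!}{n!\,b!\,p^{n+b}},\qquad N=j-2+pn+p^2b.
\]
We have $\lfloor N/p\rfloor=n+m-1$ and $v_p((m-1)!)=b+v_p(b!)$. By \eqref{eq:legendre}, the coefficient has the same valuation as $p^{m-1}\binom{n+m-1}{n}$.
\end{proof}

\subsection{The forms \texorpdfstring{$C_j$}{Cj} at supersingular points}
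The form $C_{p(h+1)-a}$ in Proposition~\ref{prop:leading} can have weight close to $p^2$. We now express it in terms of a form of weight at most $2p-2$.

\begin{proposition}\label{prop:ss}
The form $C_{p+1}$ does not vanish at any supersingular point. Suppose that $0\le a\le p-2$ and $0\le h\le p-1$, that $a+h$ is odd, and that $|a-h|\ne p-2$. Then
\[
 h!\,C_{p+1}^{\,a}\,C_{p(h+1)-a}\equiv-2(a+1)\,\Phi_{a,h}^{\,p}\pmod{(p,A)}.
\]
\end{proposition}

\begin{proof}
We fix a supersingular point and use the same notation for elements of $R$ and for their values in $\Fb$. Let $\cO\subseteq\Fb(\!(t)\!)$ be the ring of functions on the corresponding elliptic curve which are regular away from the origin. By \eqref{eq:log} we have $\omega=dt$. So $D:=d/dt$ preserves $\cO$, and by the residue theorem the coefficient of $t^{-1}$ in any element of $\cO$ is zero. An element of $\cO$ without a pole is constant. Over the $p$-torsion-free ring $R/A$ we have $z=t+O(t^{p^2})$. Hence the group law satisfies
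\begin{equation}\label{eq:law}
 t\oplus t'=t+t'+(\text{terms of total degree at least $p^2$}).
\end{equation}

We decompose $x=\sum_jC_jt^{j-2}$ as
\[
 x=\sum_{r=0}^{p-1}t^{p-1-r}\xi_r^p,\qquad\xi_r:=\sum_iC_{p(i+1)+1-r}^{1/p}\,t^i.
\]
By Lemma~\ref{lem:cartier}, the series $\xi_0$ is the constant $\gamma:=C_{p+1}^{1/p}$. We have $\xi_1=t^{-1}+O(t)$, and $\xi_r\in\Fb[\![t]\!]$ for $r\ge2$. By \eqref{eq:Cpm1} we have $\xi_2(0)=0$. By Wilson's theorem,
\[
 f:=D^{p-2}x=\xi_1^p-\gamma^pt\in\cO.
\]
If $\gamma=0$, then $df=0$, so $f$ is the $p$th power of a rational function and $\xi_1\in\cO$. This is impossible, since the coefficient of $t^{-1}$ in $\xi_1$ is $1$. This proves the first assertion. For the second, we show in four steps that a generating series of the $\xi_r$ agrees with \eqref{eq:kronecker}.

\emph{Step 1.} Translation by an infinitesimal point preserves the complement of the origin. So the coefficient of $t'^p$ in $f(t\oplus t')\in\Fb(\!(t)\!)[\![t']\!]$ lies in $\cO$. The coefficient of $t'$ in $\xi_1(t\oplus t')$ is $D\xi_1$. By \eqref{eq:law}, the coefficient of $t'^p$ in $f(t\oplus t')$ is therefore $(D\xi_1)^p+O(t^{p^2-p})$. Adding $x^p$ gives an element of $\cO$ without a pole. Hence there is a constant $c$ with
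\begin{equation}\label{eq:xi1}
 D\xi_1=c-x+O(t^{p-1}).
\end{equation}

\emph{Step 2.} We work in the ring $\Fb(\!(t)\!)[Y]/(Y^p)$. Here the truncated series $\exp$ and $\log$ are inverse isomorphisms between the additive group $(Y)$ and the multiplicative group $1+(Y)$. Define
\[
 \Gamma:=\sum_{r=0}^{p-1}\gamma^{r-1}\xi_r\frac{Y^r}{r!}=1+\xi_1Y+\cdots.
\]
For $0\le i\le p-1$ we have $\Car(t^ix\,dt)=\xi_i\,dt$. So for $0\le r\le p-1$ we have
\[
 P_r:=\frac{\Car(f^rx\,\omega)}{\omega}=\sum_{i=0}^r\binom ri\xi_1^{r-i}(-\gamma)^i\xi_i,
\]
and $P_r\in\cO$. Since $\exp(-\xi_1Y)\,\Gamma=\gamma^{-1}\sum_rP_r(-Y)^r/r!$, we conclude that
\begin{equation}\label{eq:logGamma}
 \log\Gamma=\xi_1Y+\sum_{r=2}^{p-1}Q_rY^r,\qquad Q_r\in\cO.
\end{equation}

\emph{Step 3.} The series $t\Gamma$ is a power series in $t$ over $\Fb[Y]/(Y^p)$. It has constant term $Y$, and it is congruent to $t$ modulo $Y$. By the Weierstrass preparation theorem we have $t\Gamma=(t+\eta)V$, where $\eta\in Y\Fb[Y]/(Y^p)$ and where $V$ is a power series in $t$ with $V\equiv1\pmod Y$. The coefficient of $t^{-1}$ in $\log\Gamma=\log(1+\eta/t)+\log V$ is $\eta$. So \eqref{eq:logGamma} gives $\eta=Y$, and
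\begin{equation}\label{eq:GammaV}
 \Gamma=\Big(1+\frac Yt\Big)V,\qquad\log V=:\sum_{i\ge0}\sum_{r=1}^{p-1}c_{i,r}\,t^iY^r.
\end{equation}
Setting $t=0$ in $t\Gamma=(t+Y)V$ shows that $c_{0,r}=0$ for $r\le p-2$.

By \eqref{eq:GammaV}, the polar part of $Q_r$ is $(-1)^{r-1}t^{-r}/r$. Hence $Q_r+D^{r-2}x/r!$ is constant. Together with \eqref{eq:xi1} this gives
\begin{equation}\label{eq:cir}
 c_{i,r}=-\frac{(i+r-2)!}{i!\,r!}\,C_{i+r}
\end{equation}
if $r\ge2$ and $i\ge1$, or if $r=1$ and $2\le i\le p-1$. Comparing the coefficients of $t^0Y^2$ in \eqref{eq:GammaV} gives $c_{1,1}=\gamma\xi_2(0)/2=0$. So \eqref{eq:cir} also holds for $i=r=1$.

\emph{Step 4.} The coefficients of $t^hY^{a+1}$ in $\Gamma$ with $h\le p-1$ involve only the $c_{i,r}$ with $i\le p$. We have determined all of these except $c_{0,p-1}$ and $c_{p,1}$. These two affect only the coefficients of $Y^{p-1}$ and of $t^{p-1}Y^2$, and in both cases $|a-h|=p-2$.

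Now read \eqref{eq:kronecker} over $(R/A)[1/p]$, modulo $Y^p$ and with $X=t$. For $1\le i\le p$ and $1\le r\le p-1$, the coefficient of $t^iY^r$ in the argument of the exponential is given by the right side of \eqref{eq:cir}; this follows from \eqref{eq:GC}. It lies in $R/A$ unless $(i,r)=(p,1)$. As before, deleting the term with $(i,r)=(p,1)$ and the terms with $i>p$ does not affect the coefficients under consideration. After this deletion we may specialize to our supersingular point. Comparing the coefficients of $t^hY^{a+1}$ in \eqref{eq:kronecker} and \eqref{eq:GammaV}, we find that
\[
 \frac{\gamma^a\,C_{p(h+1)-a}^{1/p}}{(a+1)!}=-\frac{2\,\Phi_{a,h}}{h!\,a!}.
\]
The proposition follows on taking $p$th powers.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Gk}}
If $k<w$, then $\ff_{p^m}(G_k)\le k<w$. Suppose that $k=w+n(p-1)$ with $n\ge0$. Since $S_k=2G_k$, Proposition~\ref{prop:leading} and Lemma~\ref{lem:filt} show that $\ff_{p^m}(G_k)\le w$, with equality if and only if
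\[
 \binom{n+m-1}{n}\,C_{p(h+1)-a}\,W_2^b\notin(p,A).
\]
By Lemma~\ref{lem:param} and Proposition~\ref{prop:ss}, the forms $C_{p(h+1)-a}W_2^b$ and $\Phi_{a,h}$ vanish at the same supersingular points. This includes the case $(a,h)=(-1,0)$. The theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:Ek}}
Since $E_k\equiv1\pmod p$, we may assume that $m\ge2$. We say that $f\in R_k$ \emph{reduces to weight $\rho$} if $f\equiv A^ug\pmod{p^m R}$ for some $u\ge 0$ and some $g\in R$ of weight at most $\rho$. Put $w':=w(k,m-1)$. Then
\begin{equation}\label{eq:wprime}
 w'=\begin{cases}
 w^*+(p-1)&\text{if $h=1$},\\
 w^*-(p-1)&\text{if $h=p-1$},\\
 w^*&\text{otherwise}.
 \end{cases}
\end{equation}
We obtain $E_k$ by multiplying \eqref{eq:key} by $-k/B_k$, and we divide the resulting terms into three groups.

The first group consists of the terms with $j>0$. By \eqref{eq:staudt} their sum is a unit multiple of $pkS_k$. By Proposition~\ref{prop:leading}, with $m-1$ in place of $m$, this sum reduces to weight $w'$. If $h=1$, then the form $C_j$ in that proposition is $C_{p-1}$, so by \eqref{eq:Cpm1} the sum reduces to weight $w^*$. If $2\le h\le p-2$ and $k=w^*+n(p-1)$, then modulo $(p^m,A^{n+1})$ the sum is a unit multiple of
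\begin{equation}\label{eq:Elead}
 p^{m-1}\,k\binom{n+m-2}{n}\,C_{ph-h}\,W_2^b\,A^n.
\end{equation}

Now consider a term with $j=0$, and let $e_0$ be the largest index with $\alpha_{e_0}+\beta_{e_0}>0$. By \eqref{eq:kd}, the number $M:=k+d$ is the sum of the parts $p^e\alpha_e$ and $p^e\beta_e$. In particular $p\nmid M-1$. Let $\Pi$ be the product of the factorials of the parts. For each nonzero part $P$, the number $P\,(M-1)!/\Pi$ is a multinomial coefficient. Since $k=\sum_e(1-p^{-e})(p^e\alpha_e+p^e\beta_e)$, it follows that $v_p(k\,(M-2)!/\Pi)\ge-e_0$. By \eqref{eq:legendre} and \eqref{eq:staudt}, the term of $E_k$ therefore has the form $p^vA^ug$ with $g\in R_\rho$, where
\[
 v:=1-e_0+\sum_e(\pi_e-e)\alpha_e+\sum_e(\pi_e-e+1)\beta_e,\qquad\rho:=(p-1)\sum_e\pi_e\beta_e.
\]

The second group consists of the terms with $j=0$ for which $e_0\ge3$ or $\alpha_2>0$. Consider
\[
 (p+1)v-p\sum_e\pi_e\beta_e=-(p+1)(e_0-1)+\sum_e(p+1)(\pi_e-e)\alpha_e+\sum_e\big(\pi_e-(p+1)(e-1)\big)\beta_e.
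\]
The coefficients of the $\alpha_e$ and $\beta_e$ on the right are non-negative. If $\alpha_{e_0}>0$, then $e_0\ge2$, and the right side is at least $(p+1)(\pi_{e_0}-2e_0+1)\ge(p+1)(p-2)$. Otherwise $e_0\ge3$, and it is at least $\pi_{e_0}-2(p+1)(e_0-1)\ge p^2-3p-3$. In both cases it is at least $p$. Hence $v\ge1$ and
\[
 \rho\le\frac{p^2-1}p\,v-(p-1)\le L(v)-(p-1).
\]
Either $v\ge m$ or $L(v)\le L(m-1)$. So all terms in this group reduce to weight $w'-(p-1)$.

The third group consists of the terms with $j=0$ in which only $\alpha_1$ and $\beta_2$ can be nonzero. These have $\rho=(p^2-1)\beta_2$ and $v=\max(0,p\beta_2-1)$. So they reduce to weight $(p^2-1)b$, except possibly when $h=p-1$ and $\beta_2=b+1=m/p$. In this last case $\rho=w^*$ and $\alpha_1=n$, and the term is
\[
 \pm\frac k{B_k}\cdot\frac{(p(n+m)-2)!}{n!\,(b+1)!\,p^{n+b+1}}\;W_2^{b+1}A^n.
\]
By \eqref{eq:legendre} and \eqref{eq:staudt}, its coefficient has valuation
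\begin{equation}\label{eq:Elead2}
 m+v_p\Big(\frac km\binom{n+m-1}{n}\Big),
\end{equation}
and we have seen that this is at least $v=m-1$.

Combining the three groups with \eqref{eq:wprime} gives $\ff_{p^m}(E_k)\le w^*$. If $2\le h\le p-2$, then $E_k$ is congruent modulo $(p^m,A^{n+1})$ to a unit multiple of \eqref{eq:Elead}. So (1) follows from Lemmas~\ref{lem:filt} and~\ref{lem:param} and from Proposition~\ref{prop:ss}, applied to the pair $(h,h-1)$. If $h=p-1$, then every term except the last one considered lies in $(p^m,A^{n+1})$. Since $W_2^{b+1}\notin(p,A)$, equality holds exactly when \eqref{eq:Elead2} equals $m-1$. This proves (2).\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

By Theorem~\ref{thm:Gk}, our task is to find for each $h$ the least relevant $a$ with $\Phi_{a,h}\notin(p,A)$. We first collect the facts about these forms which we need. We then treat the primes $p\ge11$ and $p=5,7$ separately, and we end with the proof of Corollary~\ref{cor:classes}.

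For even $\kappa$ with $2\le\kappa\le p-3$ and for $0\le s\le p-\kappa$, put
\[
 F_s=F_{\kappa,s}:=(12\theta)^sG_\kappa\big|_{E_2=0}\in R_{\kappa+2s}.
\]
Then $\Phi_{a,h}=12^{-s}F_{\kappa,s}$, where $\kappa=|a-h|+1$ and $s=\min(a,h)$. For $\kappa\ge4$ these are, up to scaling, the modified Serre derivatives of $G_\kappa$ \cite[\S5.2]{Zagier08}.

The commutator of $\partial/\partial E_2$ and $12\theta$ is multiplication by the weight, and $\partial G_\kappa/\partial E_2$ is constant. Hence
\begin{equation}\label{eq:dE2}
 \frac{\partial}{\partial E_2}(12\theta)^sG_\kappa=s(s+\kappa-1)\,(12\theta)^{s-1}G_\kappa\qquad(s\ge1).
\end{equation}
Since $12\theta E_2=E_2^2-E_4$, this gives
\begin{equation}\label{eq:rec}
 F_{s+1}=\partial F_s-s(s+\kappa-1)\,E_4F_{s-1}\qquad(s\ge1).
\end{equation}
The initial values are $F_0=G_\kappa$ and $F_1=\partial G_\kappa$ if $\kappa\ge4$, and $F_0=0$ and $F_1=E_4/24$ if $\kappa=2$. We will use two values obtained from \eqref{eq:rec}:
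\begin{equation}\label{eq:F5}
 24\,F_{2,5}=216E_4^3+384E_6^2,\qquad504\,F_{6,5}=12096E_4^4+18144E_4E_6^2.
\end{equation}

\begin{lemma}\label{lem:nonzero}
Let $\kappa$ and $s$ be as above.
\begin{enumerate}
\item If $s\ge3$, then at least one of $F_s$, $F_{s-1}$, $F_{s-2}$, $F_{s-3}$ does not lie in $(p,A)$.
\item Suppose that $\kappa+2s\le p-3$ or $\kappa+2s=p+1$. If $(\kappa,s)\ne(2,0)$ and $p$ does not divide the numerator of $B_\kappa$, then $F_s\notin(p,A)$.
\item Suppose that $\kappa\ge4$. Then $F_0\notin(p,A)$. We have $F_1\in(p,A)$ if and only if $(p,\kappa)$ is one of $(7,4)$, $(11,8)$, $(691,12)$.
\item Suppose that $\kappa=p-3\ge4$. Then $F_2\notin(p,A)$. We have $F_3\in(p,A)$ if and only if $p=7$ or $p=11$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work modulo $p$. Note that a form which is divisible by $A$ is zero if its weight is at most $p-3$ or is equal to $p+1$.

(1) Suppose that $A$ divides all four forms. Then by \eqref{eq:rec} it divides $\partial F_{s-1}$ and $\partial F_{s-2}$. Since $A$ is coprime to $\partial A$, it follows that $A^2$ divides $F_{s-1}$ and $F_{s-2}$. These forms have weight at most $2p-4$, so they are zero. For $1\le i\le s$ we have $p\nmid i(i+\kappa-1)$. So we can run \eqref{eq:rec} backwards to obtain $F_0\equiv F_1\equiv0$, which is false.

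(2) Let $g:=-B_\kappa/(2\kappa)$. By \eqref{eq:rec} and induction, the constant term of $F_s$ is
\[
 (-1)^s\kappa(\kappa+1)\cdots(\kappa+s-1)\,g\quad\text{if $\kappa\ge4$},\qquad(-1)^{s-1}\frac{s\cdot s!}{24}\quad\text{if $\kappa=2$}.
\]
Under our hypotheses this is nonzero modulo $p$.

(3) The first assertion holds since $G_\kappa\not\equiv0$. We have $F_1=-\kappa g+(12-\kappa+24\kappa g)q+\cdots$. If $\kappa\le p-5$ and $A\mid F_1$, then $F_1\equiv0$. This forces $g\equiv0$ and $\kappa=12$, so $p=691$. Conversely, $\partial G_{12}\equiv\partial\Delta=0\pmod{691}$.

If $\kappa=p-3$, then
\begin{equation}\label{eq:Gp3}
 G_\kappa\equiv g+q+\tfrac98q^2+\tfrac{28}{27}q^3+\cdots,
\end{equation}
and so
\[
 F_1\equiv12\theta G_\kappa+3E_2G_\kappa\equiv3g+(15-72g)q-\big(\tfrac{333}8+216g\big)q^2+\cdots.
\]
This form has weight $p-1$, so it is constant if it is divisible by $A$. Eliminating $g$ then gives $p\mid693=3^2\cdot7\cdot11$. Conversely, for $p=7$ and $p=11$ the module $R_{p-1}$ is generated by $A$.

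(4) Taylor's formula in the variable $E_2$, together with \eqref{eq:dE2} and the congruence $\kappa\equiv-3$, gives
\begin{align*}
 F_2&\equiv144\theta^2G_\kappa+48E_2\,\theta G_\kappa+6E_2^2G_\kappa,\\
 \tfrac16F_3&\equiv288\theta^3G_\kappa+72E_2\,\theta^2G_\kappa+12E_2^2\,\theta G_\kappa+E_2^3G_\kappa.
\end{align*}
Inserting \eqref{eq:Gp3}, we find that
\begin{align*}
 F_2&\equiv6g+(198-288g)q+\cdots,\\
 \tfrac16F_3&\equiv g+(373-72g)q+\big(\tfrac{4545}8+1512g\big)q^2+\big(\tfrac{30601}{27}-3744g\big)q^3+\cdots.
\end{align*}
The form $F_2$ has weight $p+1$. If it is divisible by $A$, then $g\equiv0$ and $p=11$. But $g=1/480$ when $p=11$, a contradiction.

The form $F_3$ has weight $p+3$. If it is divisible by $A$, then $\frac16F_3\equiv gE_4=g(1+240q+2160q^2+6720q^3+\cdots)$. This gives
\[
 312g\equiv373,\qquad576g\equiv505,\qquad282528g\equiv30601.
\]
Eliminating $g$, we see that $p$ divides both
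\[
 24\cdot373-13\cdot505=77\cdot31\qquad\text{and}\qquad981\cdot505-2\cdot30601=77\cdot5639.
\]
Since $31\nmid5639$, we have $p=7$ or $p=11$. Conversely, for these primes $R_{p+3}$ is generated by $E_4A$.
\end{proof}

\subsection{Proof for \texorpdfstring{$p\ge11$}{p at least 11}}
Fix $m$. The nonzero even classes of $k$ modulo $p-1$ correspond to the integers $a$, in the range given after \eqref{eq:wa}, for which $a+h$ is odd and $a\not\equiv h+1\pmod{p-1}$. We call these values \emph{admissible}. Suppose that $a_0$ is the least admissible value with $\Phi_{a_0,h}\notin(p,A)$. By Theorem~\ref{thm:Gk}, the classes with $a<a_0$ satisfy
\[
 \ff_{p^m}(G_k)\le mp-b-a-(p-1)<mp-b-a_0,
\]
and the other classes satisfy $\ff_{p^m}(G_k)\le mp-b-a_0$. Equality holds for $k=mp-b-a_0$, where $n=0$. So it is enough to show that $a_0$ exists and equals $\delta(p,h)$. We do this with Lemma~\ref{lem:nonzero}.

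\begin{itemize}
\item If $h=0$, then $a_0=-1$.
\item If $h=1$, then $\Phi_{0,1}=0$ and $a=2$ is not admissible. The value $a=4$ gives $F_{4,1}$, so $a_0=4$ by (3).
\item If $h=2$, then $a=1$ gives $F_{2,1}$, so $a_0=1$ by (2).
\item If $h$ is odd and $3\le h\le p-4$, then $a=0$ gives $F_{h+1,0}$, so $a_0=0$ by (3).
\item If $h$ is even and $4\le h\le p-3$, then $a=1$ gives $F_{h,1}$. By (3) we have $a_0=1$ unless $(p,h)$ is $(11,8)$ or $(691,12)$. In these two cases $a=3$ gives $F_{6,3}$ and $F_{10,3}$ respectively, so $a_0=3$ by (2).
\item If $h=p-2$, then $a=0$ is not admissible. The value $a=2$ gives $F_{p-3,2}$, so $a_0=2$ by (4).
\item If $h=p-1$, then $a=1$ is not admissible. The value $a=3$ gives $F_{p-3,3}$, so by (4) we have $a_0=3$ unless $p=11$. If $p=11$, then $a=5$ gives $F_{6,5}$. By \eqref{eq:F5} this form is not divisible by $A=E_4E_6$ modulo $11$, so $a_0=5$.
\end{itemize}
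In every case $a_0=\delta(p,h)$.

\subsection{Proof for \texorpdfstring{$p=5$ and $p=7$}{p=5 and p=7}}
A modular form is divisible by $E_4$ unless its weight is a multiple of $6$, and by $E_6$ unless its weight is a multiple of $4$. Write $\ff_{p^m}(G_k)=(p^2-1)b+j$. Since $(p-1)\nmid k$, we have $j\equiv6\pmod{12}$ if $p=5$, and $j\equiv4,8\pmod{12}$ if $p=7$. By Theorem~\ref{thm:Gk} we also have $j\le L(h+1)$. For $h=0,1,\dots,p-1$, the largest values of $j$ which satisfy these conditions are
\[
 6,\ 6,\ 6,\ 18,\ 18\quad\text{if $p=5$},\qquad8,\ 8,\ 20,\ 28,\ 32,\ 40,\ 44\quad\text{if $p=7$}.
\]
These are the numbers $p(h+1)-\delta(p,h)$, which proves the upper bound.

Since $\ff_{p^m}(G_k)$ is non-decreasing in $m$, it is enough to show that each of these values of $j$ is attained at the first $h$ for which it appears. We apply Theorem~\ref{thm:Gk} with $k=(p^2-1)b+j$ and $n=0$. For $h=0$ the relevant form is $\Phi_{-1,0}=1$. For $p=5$ and $j=18$ it is a unit multiple of $F_{2,2}$. For $p=7$ and $j=20,28,32,40,44$ the relevant forms are unit multiples of
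\[
 F_{2,1},\quad F_{4,0},\quad F_{2,3},\quad F_{4,2},\quad F_{2,5}.
\]
None of these forms lies in $(p,A)$. This follows from \eqref{eq:F5} for $F_{2,5}$, and from Lemma~\ref{lem:nonzero}(2) for the others. The proof of Theorem~\ref{thm:main} is complete.\qed

\subsection{Proof of Corollary~\ref{cor:classes}}
For (1), fix a nonzero even class. If $(a,h)=(-1,0)$, then the bound $w$ is attained at $k=w$ by Theorem~\ref{thm:Gk}. Otherwise let $\kappa=|a-h|+1$ and $s=\min(a,h)$. The second assertion follows from Lemma~\ref{lem:nonzero}(2) and Theorem~\ref{thm:Gk} with $n=0$.

For the first assertion, note that replacing $m$ by $m-i$ with $0\le i\le s$ replaces $(a,h,w)$ by $(a-i,h-i,w-i(p-1))$. If $\kappa=2$, then $a=h-1$, and this also holds for $i=s+1$. There is such an $i\le3$ with $\Phi_{a-i,h-i}\notin(p,A)$. Indeed, if $s\ge3$, this is Lemma~\ref{lem:nonzero}(1). If $s\le2$, we take $i=s$ when $\kappa\ge4$ and $i=s+1$ when $\kappa=2$. For $k=w-i(p-1)$, Theorem~\ref{thm:Gk} then gives $\ff_{p^m}(G_k)\ge\ff_{p^{m-i}}(G_k)=k$.

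For (2), suppose first that $h=p-1$. For $k=w^*$ we have $k/m=(p^2-1)/p$, so the bound is attained by Theorem~\ref{thm:Ek}(2). If $h\le1$ and $b\ge1$, it follows that $\ff_{p^m}(E_{w^*})\ge\ff_{p^{pb}}(E_{w^*})=w^*$. If $h\le1$ and $b=0$, then $w^*=0$ and there is nothing to prove. Finally, suppose that $2\le h\le(p-3)/2$. Then $\Phi_{h,h-1}\notin(p,A)$ by Lemma~\ref{lem:nonzero}(2). For $n=0$ and $n=1$ the binomial coefficient in Theorem~\ref{thm:Ek}(1) equals $1$ and $m-1$, and both are prime to $p$. At least one of the weights $w^*$ and $w^*+p-1$ is prime to $p$, and this weight attains the bound.\qed

\begin{thebibliography}{99}

\bibitem{ACW}
S.~Ahlgren, C.~Castillo, and C.~Williams, \emph{Eisenstein series modulo prime powers}, arXiv:2509.02427.

\bibitem{AHRR}
S.~Ahlgren, M.~Hanson, M.~Raum, and O.~K.~Richter, \emph{Eisenstein series modulo $p^2$}, arXiv:2502.16917.

\bibitem{ARR}
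S.~Ahlgren, M.~Raum, and O.~K.~Richter, \emph{Theta cycles of modular forms modulo $p^2$}, arXiv:2604.06049.

\bibitem{Clarke}
F.~Clarke, \emph{The universal von Staudt theorems}, Trans. Amer. Math. Soc. \textbf{315} (1989).

\bibitem{Katz73}
N.~M.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973.

\bibitem{Katz75}
N.~M.~Katz, \emph{The congruences of Clausen--von Staudt and Kummer for Bernoulli--Hurwitz numbers}, Math. Ann. \textbf{216} (1975).

\bibitem{Katz81}
N.~M.~Katz, \emph{Divisibilities, congruences, and Cartier duality}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981).

\bibitem{KR}
I.~Kiming and N.~Rustom, \emph{Eisenstein series, $p$-adic modular functions, and overconvergence}, arXiv:2010.01325.

\bibitem{Onishi}
Y.~\^Onishi, \emph{Theory of the generalized Bernoulli--Hurwitz numbers for the algebraic functions of cyclotomic type and the universal Bernoulli numbers}, arXiv:math/0406096.

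\bibitem{Ravenel}
D.~C.~Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem{Serre}
J.-P.~Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973.

\bibitem{Silverman}
J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. 106, Springer, 2009.

\bibitem{SwD}
H.~P.~F.~Swinnerton-Dyer, \emph{On $\ell$-adic representations and congruences for coefficients of modular forms}, Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973.

\bibitem{Zagier91}
D.~Zagier, \emph{Periods of modular forms and Jacobi theta functions}, Invent. Math. \textbf{104} (1991).

\bibitem{Zagier08}
D.~Zagier, \emph{Elliptic modular forms and their applications}, The 1-2-3 of modular forms, Springer, 2008.

\end{thebibliography}

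\end{document}
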